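\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}\def\cZ{\mathcal{Z}}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}
\def\Set{\mathrm{Set}}\def\Bin{\mathrm{Bin}}\def\Leap{\mathrm{Leap}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Exact leap generators for composition schemes and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leap generators of Fusy and Pivoteau draw a structure of size $n$ in a composed class $\cC=\cA\circ\cB$ in linear time, with a bias of order $n^{-1/2}$ in total variation for supercritical schemes and $n^{-1/3}$ for the critical schemes of planar maps. We give generators with no bias and linear expected time for supercritical, critical and subcritical schemes, whatever the singular exponents. They need some access to the counting coefficients of the constituent classes, but none to those of $\cC$. The method extends to recursive schemes with a giant component. As a consequence, a uniform labeled planar graph with exactly $n$ vertices can be drawn in expected time $O(n)$ in the real-arithmetic model, where the previous bound was $O(n^2)$.
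\end{abstract}

\maketitle

\section{Introduction}

To experiment with large random structures, one wants to draw them uniformly, at a prescribed size $n$, in time proportional to $n$. Bijections achieve this for particular classes. For classes given by a decomposition, Boltzmann samplers~\cite{DFLS} run in linear time if some tolerance on the size is allowed, but reaching the exact size by rejection usually takes quadratic time. Labeled planar graphs are a prominent example. A polynomial-time generator was given in~\cite{BGK}, and the Boltzmann sampler of Fusy~\cite{Fusy} takes expected time $O(n)$ for an approximate size and $O(n^2)$ for the exact size.

This loss can now be avoided for several families. Exactly uniform linear-time generators are known for supercritical sequences~\cite[Sec.~7.1]{DFLS}, for critical Galton--Watson trees of finite variance~\cite{Dev12} and enriched trees built on them~\cite{PRS}, and for P\'olya trees~\cite{Stu26}. They are also known for context-free classes, by Sportiello~\cite{Spo} in the irreducible case and by Bodini and Durand~\cite{BD} in general. The subexponential factor in the coefficients of these families is at least $n^{-3/2}$, whereas rooted planar maps and graphs have a factor $n^{-5/2}$.

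Fusy and Pivoteau~\cite{FP} treat composition schemes $\cC=\cA\circ\cB$. Their leap generator draws $\cB$-components until the total size hits $n$, and then draws a core in $\cA$ with the matching number of atoms. It takes linear time, but is only asymptotically uniform. For supercritical schemes with a singular exponent, the total variation distance to the uniform law is $O(n^{-1/2})$, and it can be lowered to $O(n^{-r})$ for fixed $r$ given a complete asymptotic expansion~\cite[Props.~6 and~9]{FP}. For the critical schemes of planar maps it is of order $n^{-1/3}$~\cite[Prop.~16]{FP}.

In this article we bring the distance down to zero, keep the linear time, and cover the three regimes (Theorem~\ref{theo:main}). In the supercritical case the number of attempts is asymptotically the same as in~\cite{FP} (Proposition~\ref{prop:sharp}). Linear time there does not even require a singular exponent: a growth rate for $\cA$ is enough. In the critical and subcritical cases all singular exponents are allowed, and we assume an exact-size generator for $\cB$ as well as for $\cA$. For recursive schemes with a giant component, generators for the cores suffice (Theorem~\ref{theo:rec}). We deduce exact linear-time generators for block-weighted planar maps at every weight (Proposition~\ref{prop:maps}) and for labeled planar graphs (Theorem~\ref{theo:planar}). To our knowledge the latter is the first improvement on the quadratic bound of~\cite{Fusy}.

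The price of exactness is some access to the coefficients of the classes whose exact-size generators we call, which cannot be avoided (Remark~\ref{rk:access}). Our bounds are in the real-arithmetic model usual for Boltzmann samplers. We make no claim on bit complexity, and we have not implemented the algorithms.

The method is to cut $\cC_n$ into a few parts, and to turn an upper bound on the weight of each part into a rejection procedure. Several of its ingredients are borrowed. Boosted acceptance probabilities appear in~\cite{AD,BS,Spo,Stu26}, and the last two of these papers combine them with leaps and tilted Boltzmann parameters. Letting the largest summand absorb the remaining size is the idea of the Asmussen--Kroese estimator~\cite{AK}, and a related marking step is used in~\cite{BD}. Tilting after truncation is the proof of the Fuk--Nagaev inequalities~\cite{FN}. The typical shapes that guide our cuts are described in~\cite{BFSS,Jan,Stu22}. Finally, \cite{Stu26} announces parallel work combining leap generators with Devroye's algorithm. We have not seen it, and it may overlap with our supercritical results.

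\section{Background and tools}

\subsection{Weighted classes and composition schemes}
The objects $\gamma$ of a class $\cC$ have a size $|\gamma|$ and a weight $w(\gamma)>0$, and the set $\cC_n$ of objects of size $n$ is finite. We write $c_n$ for its total weight, $C(z)=\sum c_nz^n$, and $\rho_C$ for the radius of convergence. An \emph{exact generator} returns $\gamma\in\cC_n$ with probability $w(\gamma)/c_n$. Uniform generation corresponds to $w=1$ for unlabeled classes and to $w(\gamma)=1/|\gamma|!$ for labeled ones.

Let $\cB$ have no object of size $0$. An object of $\cC=\cA\circ\cB$ consists of a \emph{core} $\chi\in\cA_k$ and components $\beta_1,\dots,\beta_k\in\cB$. Its size is $\sum|\beta_i|$ and its weight is $w(\chi)\prod w(\beta_i)$, so $C(z)=A(B(z))$. In labeled constructions we assign uniformly random labels at the very end. This turns the product weights into the weight $1/n!$ on each labeled object (see the proof of~\cite[Lem.~2]{FP}).

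We assume that $A$ is not constant and that $\rho_A,\rho_B>0$. The scheme is \emph{supercritical} if $B(\rho_B)>\rho_A$, \emph{critical} if $B(\rho_B)=\rho_A<\infty$, and \emph{subcritical} if $B(\rho_B)<\rho_A$. We set $\rho=\rho_C$. Thus $\rho<\rho_B$ and $B(\rho)=\rho_A$ in the first case, and $\rho=\rho_B$ in the other two. A series is \emph{aperiodic} if its support lies in no progression of step at least $2$. The class $\cA$ is \emph{regular of exponent $s$} if $a_k\asymp\rho_A^{-k}k^{s-1}$ for large $k$. This is weaker than having singular exponent $s$ in the sense of~\cite{FP}, which requires $-s\notin\mathbb N$ and gives
\begin{equation}\label{eq:sing}
a_k=\kappa\,\rho_A^{-k}k^{s-1}\big(1+O(1/k)\big).
\end{equation}

\subsection{Cost model and Boltzmann samplers}
Arithmetic on reals, comparisons, $\exp$, $\log$, and drawing a uniform real or integer take unit time. As in~\cite{DFLS}, an oracle provides the values $B(x)$. An algorithm may store finitely many constants depending on the scheme. In particular bounded sizes are handled by a table, and $n$ is always assumed large. \emph{Cost} means expected running time. The letters $K$ and $\eta$ denote positive constants depending only on the scheme.

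A Boltzmann sampler $\Gamma B(x)$ draws $\beta$ with probability $\PP_x(\beta)=w(\beta)x^{|\beta|}/B(x)$. We call it \emph{linear} if it can be run with any ceiling $N\le\infty$, reporting an overflow when $|\beta|>N$, at cost $O(1+\EE_x\min(|\beta|,N))$. A sampler whose running time is $O(|\beta|)$, as in~\cite{FP}, is linear, since it can be interrupted. When the mean size is finite, a linear sampler has cost $O(1)$.

We need a linear sampler at one parameter $x_1$ only: some $x_1\in(\rho,\rho_B)$ in the supercritical case, and $x_1=\rho_B$ otherwise. For $x<x_1$, we obtain $\Gamma B(x)$ by running $\Gamma B(x_1)$ with an independent ceiling $N$ such that $\PP(N\ge j)=(x/x_1)^j$, and repeating until there is no overflow. The mean number of repetitions is bounded when $x$ stays away from $0$.

\subsection{Trials}
\begin{definition}
A \emph{trial of level $M$} for a weighted set $E$ is a procedure that returns each $\gamma\in E$ with probability $w(\gamma)/M$, and otherwise fails. The number $M$ is known to the algorithm.
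\end{definition}

Repeating a trial of cost $T$ until it succeeds gives an exact generator of cost $TM/w(E)$. Our aim is thus a trial for $\cC_n$ of cost $O(n)$ and level $O(c_n)$. The value of $c_n$ is never needed. Trials combine by the following immediate rules.
\begin{itemize}
\item \emph{Reweighting.} If $0\le f\le F$, keeping the output with probability $f(\gamma)/F$ gives a trial of level $FM$ for the weights $fw$. In particular one can raise the level, or restrict to a subset.
\item \emph{Sum.} Given trials of levels $M_i$ for weights $w_i$, run the $i$th one with probability proportional to $M_i$. This is a trial of level $\sum M_i$ for the weights $\sum w_i$. Disjoint unions are a special case.
\item \emph{Product.} Independent trials for two sets give a trial for their product, and the levels multiply.
\end{itemize}

\begin{definition}
A class $\cA$ is \emph{accessible} if each $\cA_k$ has a trial $\Gamma A[k]$ of cost $O(k+1)$ and level $\bar a_k=O(a_k)$, and $\bar a_1,\dots,\bar a_n$ can be computed in time $O(n)$.
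\end{definition}

\begin{lem}\label{lem:access}
Suppose that $\cA_k$ has an exact generator of cost $O(k)$. Then $\cA$ is accessible, with $\bar a_k\sim a_k$, in each of the following cases:
\begin{itemize}
\item[(i)] $a_1,\dots,a_n$ can be computed in time $O(n)$;
\item[(ii)] \eqref{eq:sing} holds and $a_k$ can be computed in time $O(k^2)$.
\end{itemize}
\end{lem}
\begin{proof}
An exact generator is a trial of level $a_k$, which gives (i). For (ii), let $a_k^\pm=\kappa\rho_A^{-k}k^{s-1}(1\pm K/k)$, with $K$ such that $a_k^-\le a_k\le a_k^+$. To raise the level to $a_k^+$, draw $U$ uniformly in $[0,a_k^+]$ and proceed if $U\le a_k$. We have to compute $a_k$ only when $U>a_k^-$, which has probability $O(1/k)$.
\end{proof}

\begin{remark}\label{rk:access}
A black-box generator for $\cA$ is not enough. Take an unlabeled supercritical scheme as in~\cite{FP}, with $\rho_A<1$, and delete a random fraction $1/k$ of the objects of $\cA_k$, for a single $k$. The singular behavior is unchanged. By the birthday bound, $k^3$ calls to the generator detect the deletion with exponentially small probability. A procedure of linear cost makes more calls than that with probability $O(k^{-2})$. Yet at the size $n$ for which $k$ is the typical core size, the law of the core size moves by order $k^{-3/2}$, by~\cite[Lem.~4]{FP}.
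\end{remark}

\section{Exact leap generators}

In Sections~\ref{sec:desc}--\ref{sec:all}, $\cA$ is accessible and $\cB$ has a linear Boltzmann sampler. Let $X$ be the size of an object drawn under $\PP_\rho$, let $\mu=\EE X$, and let $S_k$ be a sum of $k$ independent copies of $X$. With $u_k=a_kB(\rho)^k$ and $\bar u_k=\bar a_kB(\rho)^k$, we have
\begin{equation}\label{eq:cn}
c_n\rho^n=\sum_{k=1}^nu_k\,\PP(S_k=n).
\end{equation}

\subsection{Description of the generator}\label{sec:desc}
For a set $W\subseteq[1..n]$ of core sizes and a parameter $x$, let
\[
M(W,x)=x^{-n}\max_{k\in W}\bar a_kB(x)^k .
\]

\medskip
\begin{tabular}{ll}
$\Leap(W,x)$: & draw $\beta_1,\dots,\beta_k$ by $\Gamma B(x)$, until the total size is at least $n$\\
& fail if the total size exceeds $n$, or if $k\notin W$\\
& continue with probability $x^{-n}\bar a_kB(x)^k/M(W,x)$, else fail\\
& run $\chi\leftarrow\Gamma A[k]$, and on success return $(\chi;\beta_1,\dots,\beta_k)$
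\end{tabular}
\medskip

An object $\gamma\in\cC_n$ with core size $k\in W$ is returned with probability
\[
\frac{x^n\prod_iw(\beta_i)}{B(x)^k}\cdot\frac{\bar a_kB(x)^k}{x^nM(W,x)}\cdot\frac{w(\chi)}{\bar a_k}=\frac{w(\gamma)}{M(W,x)}.
\]
So $\Leap(W,x)$ is a trial of level $M(W,x)$ for these objects. Its cost is $O(n)$ when $\Gamma B(x)$ has cost $O(1)$.

The single trial $\Leap([1..n],\rho)$ is too slow in general. When $\bar u_k$ decays polynomially, the maximum is attained at small core sizes, which almost never occur. In the supercritical case we therefore fix $\Delta,\theta>0$ and cut $[1..n]$ into
\[
W_-=\{k<n/\mu-\Delta\},\quad W_0=\{|k-n/\mu|\le\Delta\},\quad W_+=\{k>n/\mu+\Delta\}.
\]
The \emph{exact leap generator} repeats, until success, the sum of the three trials
\[
\Leap(W_-,\rho e^{\theta}),\qquad\Leap(W_0,\rho),\qquad\Leap(W_+,\rho e^{-\theta}).
\]

\subsection{Analysis in the supercritical case}
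Fix $\theta_0>0$ with $\rho e^{\theta_0}\le x_1$.

\begin{lem}\label{lem:side}
There is a constant $K$ such that, for $0<\theta\le\theta_0$, the trials for $W_-$ and $W_+$ have level at most
$\rho^{-n}\exp(Kn\theta^2-\mu\theta\Delta)\max_{k\le n}\bar u_k$.
\end{lem}
\begin{proof}
For $|t|\le\theta_0$ we have $B(\rho e^t)\le B(\rho)\exp(\mu t+Kt^2)$. Hence, for $x=\rho e^t$ and $k\le n$,
\[
x^{-n}\bar a_kB(x)^k\le\rho^{-n}\bar u_k\exp\big(t(\mu k-n)+Knt^2\big).
\]
In both trials $t(\mu k-n)\le-\mu\theta\Delta$.
\end{proof}

\begin{prop}\label{prop:sharp}
Let the scheme be supercritical, with $B$ aperiodic and $\bar a_k\sim a_k\sim\kappa\rho_A^{-k}k^{s-1}$. Take $\Delta=n^{2/3}$ and $\theta=n^{-1/2}$. Then the exact leap generator is exact, has cost $O(n)$, and each of its attempts succeeds with probability $1/\mu+o(1)$.
\end{prop}
\begin{proof}
Exactness follows from the sum rule. The central level is asymptotic to $\rho^{-n}\kappa(n/\mu)^{s-1}$, and the other two are negligible by Lemma~\ref{lem:side}. By the renewal theorem, $\sum_k\PP(S_k=n)\to1/\mu$. These events are disjoint, and by Chebyshev's inequality those with $k\notin W_0$ have total probability $o(1)$. By~\eqref{eq:cn}, the objects with core size in $W_0$ thus have total weight asymptotic to $\rho^{-n}\kappa(n/\mu)^{s-1}/\mu$. The weight of the other objects is at most the sum of the two negligible levels.
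\end{proof}

The limit $1/\mu$ is also the success probability of the biased generator~\cite[Prop.~1]{FP}. If $a_k$ is erratic, however, a few core sizes may carry all the weight, and we must be able to aim at a given $k$. The next lemma does this, in the spirit of~\cite{BS,Spo}.

\begin{lem}\label{lem:smooth}
Let $P$ be a law on objects that can be sampled at cost $O(1)$, and let $\beta',\beta''$ be objects of different sizes and known positive probabilities. Then the $k$-tuples of total size $n$, with weights $\prod P(\beta_i)$, have a trial of cost $O(k)$ and level $O(k^{-1/2})$. The constants are uniform for $P=\PP_x$ with $|\log(x/\rho)|\le\theta_0$.
\end{lem}
\begin{proof}
Call $\beta'$ and $\beta''$ special, and set $r=P(\beta')+P(\beta'')$ and $r'=P(\beta')/r$. Choose $K$ such that $\PP(\Bin(q,r')=m)\le K/\sqrt{q+1}$ for all $q,m$.

Consider the tuples with exactly $q$ special entries (only $q=k$ if $r=1$). Choose the positions of these entries uniformly, and fill the other positions according to $P$ conditioned on being non-special. The total size $n$ now determines the number $m$ of copies of $\beta'$; fail if $m$ is not an integer in $[0..q]$. Continue with probability $\PP(\Bin(q,r')=m)\sqrt{q+1}/K$, and place the copies uniformly. A given tuple is returned with probability
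\[
\frac{\sqrt{q+1}\,\prod_iP(\beta_i)}{K\binom kq r^q(1-r)^{k-q}}.
\]
Summing these trials over $q$, we get the level $K\,\EE\big[(1+\Bin(k,r))^{-1/2}\big]$, which is at most $K/\sqrt{r(k+1)}$ by Jensen's inequality.
\end{proof}

\begin{prop}\label{prop:super}
Let the scheme be supercritical, with $B$ aperiodic, and suppose that $a_k^{1/k}\to1/\rho_A$ along some arithmetic progression. Then $\cC_n$ has a trial of cost $O(n)$ and level $O(c_n)$.
\end{prop}
\begin{proof}
Take $k=n/\mu+O(1)$ in the progression. The local limit theorem and~\eqref{eq:cn} give $c_n\rho^n\ge e^{-o(n)}$. Also $\max_{k\le n}\bar u_k\le e^{o(n)}$, because $B(\rho)=\rho_A$. Let $\Delta=\delta n$ and $\theta=\mu\delta/(2K)$, with $K$ as in Lemma~\ref{lem:side} and $\delta$ a small constant. Then the trials for $W_\pm$ have level at most $\rho^{-n}e^{-\eta n}=o(c_n)$.

For $k\in W_0$, let $f_k(t)=k\log B(\rho e^t)-nt$. We have $f_k''\asymp n$ on $[-\theta_0,\theta_0]$, and for $\delta$ small the minimum of $f_k$ lies in $[-\theta_0/2,\theta_0/2]$. Let $t_k$ minimize $f_k$ on the grid $n^{-1/2}\mathbb Z\cap[-\theta_0,\theta_0]$, and let $x_k=\rho e^{t_k}$. Since $t_k$ is monotone in $k$, one scan finds all these values in time $O(n)$. As $f_k(t_k)=\min f_k+O(1)$, the saddle-point estimate for large powers~\cite[Thm.~VIII.8]{FS} gives, uniformly on $W_0$,
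\[
[z^n]B(z)^k\asymp n^{-1/2}x_k^{-n}B(x_k)^k.
\]
Lemma~\ref{lem:smooth} with $P=\PP_{x_k}$ gives a trial for the $k$-tuples of total size $n$ whose level, for the weights $\prod w(\beta_i)$, is of this order. Multiply it by $\Gamma A[k]$ and sum over $k\in W_0$. The resulting level is $O\big(\sum_ka_k[z^n]B(z)^k\big)=O(c_n)$.
\end{proof}

\subsection{Critical and subcritical schemes}\label{sec:all}
Now $\rho=\rho_B$, and we assume that $\cB$ is accessible and regular of exponent $-\alpha$. We have $\alpha>0$ because $B(\rho)<\infty$. Write $p=\PP_\rho$. Then $\PP(X=j)\asymp j^{-1-\alpha}$ for large $j$, and every $\cB_j$, with weights $p$, has a trial of cost $O(j)$ and level $K_0j^{-1-\alpha}$ for a constant $K_0$.

Small cores now carry a substantial weight, and they come with a large component. The following lemma handles them.

\begin{lem}\label{lem:tuples}
There is $\epsilon>0$ such that, for $1\le k\le n$, the $k$-tuples of total size $n$ with weights $\prod p(\beta_i)$ have a trial
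\begin{itemize}
\item[(i)] of level $O(k^{2+\alpha}n^{-1-\alpha})$ and cost $O(kn)$, in all cases;
\item[(ii)] of level $O(kn^{-1-\alpha})$ and cost $O(n)$, if $\alpha>1$ and $k\le\epsilon n$;
\item[(iii)] of level $O\big(kn^{-1-\alpha}\exp(-\epsilon kn^{-\alpha})\big)$ and cost $O(n)$, if $\alpha<1$.
\end{itemize}
\end{lem}
\begin{proof}
We sum over the powers of two $L<2n$ a trial for the tuples whose largest size lies in $(L/2,L]$. It is built from a \emph{step}, by which we mean a trial of some level $\Lambda$ for the objects of size at most $L$, with weights $p(\beta)e^{\theta|\beta|}$, for some real $\theta\le1/L$.

Choose a position uniformly in $[1..k]$, and fill the other positions by independent steps, stopping at the first failure. Let $m$ be the size still missing. Fail unless $m\in(L/2,L]$ and the chosen position would be the first one of maximal size. Fill it by the trial for $\cB_m$ with weights $p\,e^{\theta m}$, raised to the level $eK_0(L/2)^{-1-\alpha}$. Each tuple is obtained in exactly one way, and its tilting factors multiply to $e^{\theta n}$. So we have a trial of level
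\begin{equation}\label{eq:complete}
eK_0\,k\,(L/2)^{-1-\alpha}\,\Lambda^{k-1}e^{-\theta n}.
\end{equation}
We use three steps.
\begin{itemize}
\item The \emph{plain step} is $\Gamma B(\rho)$ with ceiling $L$. Here $\theta=0$ and $\Lambda=1$.
\item The \emph{up step}, for $\alpha\ne1$, has $\theta=1/L$. Write $pe^{\theta j}=p+p(e^{\theta j}-1)$, and sum the plain step with the trials for $\cB_1,\dots,\cB_L$. This gives
\[
\Lambda=1+K_0\sum_{j\le L}j^{-1-\alpha}(e^{j/L}-1)\le\exp\big(KL^{-\min(\alpha,1)}\big).
\]
\item The \emph{down step}, for $\alpha<1$, has $\theta=-1/n$. It is $\Gamma B(\rho e^{-1/n})$ restricted to sizes at most $L$, so
\[
\Lambda=\EE e^{-X/n}\le1-(1-e^{-1})\PP(X\ge n)\le\exp(-\eta n^{-\alpha}).
\]
\end{itemize}

For (i), use plain steps. Only the values $L\ge n/k$ are needed, and the sum of~\eqref{eq:complete} over them is $O(k(n/k)^{-1-\alpha})$. Each step costs $O(n)$.

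For (ii) and (iii), put $\ell=n/L$. With up steps, \eqref{eq:complete} is at most a constant times
\[
kn^{-1-\alpha}\cdot\ell^{1+\alpha}\exp\big(-\ell+KkL^{-\min(\alpha,1)}\big).
\]
If $\alpha>1$ and $k\le n/(2K)$, the exponent is at most $-\ell/2$, and summing over $L$ gives the level in (ii).

If $\alpha<1$, put $t=kn^{-\alpha}$ and $\ell_0=(1+2Kt)^{1/(1-\alpha)}$. For $\ell\ge\ell_0$ the exponent $-\ell+Kt\ell^\alpha$ is at most $-\ell/2$, so these values contribute $O(kn^{-1-\alpha}e^{-\ell_0/4})$. For $\ell<\ell_0$ we use down steps instead, which contribute $O(kn^{-1-\alpha}\ell_0^{1+\alpha}e^{-\eta t})$. As $\ell_0$ is at least linear and at most polynomial in $t$, this gives the level in (iii).

It remains to bound the costs in (ii) and (iii). Computing all the levels takes time $O(\sum L)=O(n)$. In an up step, the index $j$ is selected by sequential search, so the correction terms cost $O(\sum_{j\le L}j^{-\alpha})$. Hence a step costs $O(1)$ if $\alpha>1$, which proves (ii). If $\alpha<1$, a step of either kind costs $O(n^{1-\alpha})$. It fails with probability $\Omega(n^{-\alpha})$, because of the sizes in $(2n,3n]$. So $O(n^\alpha)$ steps are made on average.
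\end{proof}

\begin{theo}\label{theo:main}
Let $\cC=\cA\circ\cB$, where $\cA$ is accessible and $\cB$ has a linear Boltzmann sampler. Assume one of the following:
\begin{itemize}
\item[(a)] the scheme is supercritical, $B$ is aperiodic, and $a_k^{1/k}\to1/\rho_A$ along an arithmetic progression;
\item[(b)] the scheme is critical, $\cA$ is regular, and $\cB$ is accessible and regular of exponent different from $-1$;
\item[(c)] the scheme is subcritical, and $\cB$ is accessible and regular.
\end{itemize}
Then $\cC_n$ has an exact generator of cost $O(n)$.
\end{theo}
\begin{proof}
Case (a) is Proposition~\ref{prop:super}. For the other cases, note that the product of $\Gamma A[k]$ with a trial of level $M$ from Lemma~\ref{lem:tuples} is a trial of level $\rho^{-n}\bar u_kM$ for the objects of core size $k$. We raise $M$ to the explicit bound of the lemma, so that $k$ can be selected in time $O(n)$.

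We also need a lower bound. At most one summand can exceed $n/2$, so
\[
\PP(S_k=n)\ge k\,\PP(S_{k-1}<n/2)\min_{n/2<m\le n}\PP(X=m).
\]
By Markov's inequality, $\PP(S_{k-1}\ge n/2)\le2k\,\EE\min(X,n)/n$. Hence
\begin{equation}\label{eq:lower}
\PP(S_k=n)=\Omega(kn^{-1-\alpha})
\end{equation}
for each fixed $k$, and, if $\alpha\ne1$, uniformly for $k\le\eta\,n^{\min(\alpha,1)}$.

In case (c), $\bar u_k$ decays exponentially. Lemma~\ref{lem:tuples}(i) gives the total level $O(\rho^{-n}n^{-1-\alpha})$. The selected $k$ has bounded mean, so the cost is $O(n)$. The level is $O(c_n)$ by~\eqref{eq:cn} and~\eqref{eq:lower}, applied to one $k\ge1$ with $a_k>0$.

In case (b) we have $\bar u_k\asymp u_k\asymp k^{s-1}$ for large $k$, where $s$ is the exponent of $\cA$. If $\alpha<1$, Lemma~\ref{lem:tuples}(iii) gives a total level of order at most
\[
\rho^{-n}n^{-1-\alpha}\sum_{k\ge1}k^se^{-\epsilon kn^{-\alpha}}=O\Big(\rho^{-n}n^{-1-\alpha}\sum_{k\le n^\alpha}k^s\Big),
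\]
which is $O(c_n)$ by~\eqref{eq:lower}. If $\alpha>1$, use Lemma~\ref{lem:tuples}(ii) for $k\le\epsilon n$, and $\Leap(W,\rho)$ for $W=\{k>\epsilon n\}$. The total level is
\[
O\Big(\rho^{-n}n^{-1-\alpha}\sum_{k\le n}k^s\Big)+O(\rho^{-n}n^{s-1}).
\]
The first term is $O(c_n)$ by~\eqref{eq:lower}. So is the second, because the renewal theorem and the law of large numbers give $\sum_{k\ge n/(2\mu)}\PP(S_k=n)\to1/\mu$.
\end{proof}

\begin{remark}
We do not treat the exponent $-1$ in (b), but it is not a singular exponent in the sense of~\cite{FP}. So the conditions on growth in Theorem~\ref{theo:main} hold in every regime as soon as $A$ and $B$ have singular exponents.
\end{remark}

\begin{remark}\label{rk:first}
A distinguished first component is easily added. Suppose that $\cC_n$ has trials of level $O(\rho^{-n}(n+1)^{s-1})$, and that $\cD$ has a linear Boltzmann sampler at some $x\in(\rho,\rho_D)$. Draw an object by $\Gamma D(x)$, and fail if its size $d$ exceeds $n$. Then run the trial for $\cC_{n-d}$, raised to the level $Kx^d\rho^{-n}n^{s-1}$, which is possible for $K$ large. This is a trial of level $KD(x)\rho^{-n}n^{s-1}$ for $(\cD\times\cC)_n$.
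\end{remark}

\subsection{Extension to recursive schemes}
In the decompositions of maps and graphs, the components are themselves built from the class to be sampled, so no generator for $\cB$ is given in advance. We therefore consider a finite system of classes $\cY_t$, indexed by \emph{types}. Each $\cY_t$ is a finite sum of terms of two kinds:
\begin{itemize}
\item weighted monomials $\cZ^i\cY_{t_1}\cdots\cY_{t_r}$, where $\cZ$ is an atom;
\item compositions $\cA(\cZ,\cY_u)$. Here $\cA=\bigcup\cA_{i,j}$, and $\cA_{i,j}$ is a finite weighted set of cores with $i$ atoms and $j$ ordered slots, each slot to be filled by an object of $\cY_u$.
\end{itemize}
An object of $\cY_t$ is thus a finite tree whose \emph{nodes} are monomials or cores. Its size is its number of atoms, and its weight is the product of the weights of its nodes. Given $\rho>0$ and $\alpha>1$, we make three assumptions.
\begin{itemize}
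\item[(H1)] A tree of size $n$ has $O(n+1)$ nodes.
\item[(H2)] For all $t$, $\tau_t:=Y_t(\rho)$ is positive and finite, and $Y_t'(\rho)<\infty$.
\item[(H3)] For each term $\cA(\cZ,\cY_u)$, the set $\cA_{i,j}$ with weights $w\rho^i\tau_u^j$ has a trial of cost $O(i+j+1)$ and level $M_{i,j}$, computable in time $O(1)$. With $M_{i,j}=0$ for $i<0$, these levels satisfy
\begin{equation}\label{eq:H3}
\sum_{j:\ i_j+j\ge L}M_{i_j,j}\le K_0L^{-1-\alpha}
\end{equation}
for all $L\ge1$ and all strictly decreasing integer sequences $(i_j)_{j\ge0}$. If $\cY_u$ has objects of size $0$, weakly decreasing sequences are included.
\end{itemize}

\begin{theo}\label{theo:rec}
Under \textup{(H1)--(H3)}, the objects of size $n$ in each $\cY_t$ have a trial of cost $O(n)$ and level $O(\rho^{-n}n^{-1-\alpha})$. In particular, if $[z^n]Y_t\asymp\rho^{-n}n^{-1-\alpha}$, they have an exact generator of cost $O(n)$.
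\end{theo}
\begin{proof}
For a node $\nu$ of type $t$ with $|\nu|$ atoms, let
\[
p(\nu)=w(\nu)\rho^{|\nu|}\tau_t^{-1}\prod\tau_u,
\]
where the product is over the slots of $\nu$ and $u$ is the type of the slot. For each $t$ this is a probability law; we write $\EE_t$ for its expectation. A tree $\gamma$ of type $t$ has $p(\gamma):=\prod_\nu p(\nu)=w(\gamma)\rho^{|\gamma|}/\tau_t$. So the Boltzmann law is that of a multitype Galton--Watson tree, and we need a trial of level $O(n^{-1-\alpha})$ for the weights $p$.

Let $m_{tu}$ be the mean number of slots of type $u$ in a node of type $t$. By (H1) and (H2) the Galton--Watson tree has a finite mean number of nodes, so the matrix $m$ has spectral radius less than $1$. The \emph{length} $\ell(\nu)$ of a node is its number of atoms plus its number of slots. By (H1), the sum of the lengths in a tree of size $n$ is at most some $N=O(n)$. We will fix a large constant $J$, exceeding the lengths of the monomials, and a small constant $\delta$. Set $L=\delta n$.

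\smallskip
\emph{Step 1: nodes.} Apply~\eqref{eq:H3} to the sequence $i_j=\ell-j$. It shows that the nodes of type $t$ and length $\ell\ge1$ have a trial of cost $O(\ell)$ and level $K_1\ell^{-1-\alpha}$, with $K_1$ independent of $J$. The finitely many nodes of length at most $J$ are stored in a table. Let $f$ be a function on nodes with $0\le f(\nu)\le F(\ell(\nu))$. By the sum and reweighting rules, the nodes of length at most $N'$, with weights $pf$, have a trial of level
\begin{equation}\label{eq:node}
\EE_t\big[f\,\mathbf 1_{\ell\le J}\big]+K_1\sum_{J<\ell\le N'}F(\ell)\,\ell^{-1-\alpha}.
\end{equation}
Once this level is computed, a call that selects the length $\ell$ costs $O(\ell+1)$.

Take $f=1$ and $N'=\infty$. Since $\alpha>1$, repeating this trial draws a node under $p$ at cost $O(1)$. Hence a whole tree can be drawn under $p$ at cost $O(1)$.

\smallskip
\emph{Step 2: contexts.} A \emph{context} from $t$ to $v$ is a tree of type $t$ in which one subtree of type $v$ is replaced by a hole. Its weight is the product of $p$ over the remaining nodes. Its \emph{spine} is the path of nodes above the hole, and we only need spine nodes of length at most $N$.

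Apply~\eqref{eq:node} with $f$ the number of slots of type $u$, and mark one of these slots uniformly. We get a trial for the nodes with a marked slot of type $u$, whose level can be raised to
\[
\tilde m_{tu}=m_{tu}+K_1\sum_{\ell>J}\ell^{-\alpha}.
\]
For $J$ large, $\tilde m$ still has spectral radius less than $1$. Let $G=\sum_{r\ge0}\tilde m^r$.

Choose types $t=t_0,\dots,t_r=v$ with probability $\tilde m_{t_0t_1}\cdots\tilde m_{t_{r-1}t_r}/G_{tv}$; this is a finite Markov chain. Run the $r$ corresponding trials, and fill the unmarked slots with independent trees drawn under $p$. This is a trial of level $G_{tv}$ for contexts. As $\EE r=O(1)$, its cost is $O(n)$.

\smallskip
\emph{Step 3: trees with a node of length at least $L$.} Consider the first such node in preorder. We sum over the finitely many terms it may come from, so suppose that it is a core in the term $\cA(\cZ,\cY_u)$ of $\cY_v$.

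Run the trial for contexts from $t$ to $v$, and let $n_0$ be the size obtained. Draw independent trees $\beta_1,\dots,\beta_N$ of type $u$ under $p$, and set
\[
i_j=n-n_0-|\beta_1|-\dots-|\beta_j|\qquad(0\le j\le N).
\]
Select each index $j$ such that $i_j+j\ge L$ with probability $M_{i_j,j}/(K_0L^{-1-\alpha})$, and fail with the remaining probability. This is legitimate by~\eqref{eq:H3}. Run the trial for $\cA_{i_j,j}$, put the resulting core $\nu$ in the hole, and fill its slots with $\beta_1,\dots,\beta_j$. Fail unless $\nu$ is the first node of length at least $L$.

The probability of selecting $j$ does not depend on $\beta_{j+1},\dots,\beta_N$. So a given tree $\gamma$, with context $\gamma_0$, is returned with probability
\[
\frac{p(\gamma_0)}{G_{tv}}\cdot\prod_{l\le j}p(\beta_l)\cdot\frac{M_{i_j,j}}{K_0L^{-1-\alpha}}\cdot\frac{\tau_v\,p(\nu)}{M_{i_j,j}}=\frac{\tau_v\,p(\gamma)}{G_{tv}K_0L^{-1-\alpha}}.
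\]
The level is $O(n^{-1-\alpha})$ and the cost is $O(n)$.

\smallskip
\emph{Step 4: trees whose nodes all have length less than $L$.} Let $(h_t)$ solve
\[
h_t=1+\EE_t|\nu|+\sum_um_{tu}h_u,
\]
and let $H=\max h_t$; all $h_t$ are at least $1$. Define $g(\nu)=|\nu|+\sum h_u$, the sum being over the slots of $\nu$. Then $g\le H\ell$ and $\EE_tg=h_t-1$. Put $\theta=(1+\alpha)(\log n)/n$.

We build a trial for the nodes of type $t$ and length less than $L$, with weights $pe^{\theta g}=p+p(e^{\theta g}-1)$. The first summand has a trial of level $1$, by Step 1. For the second, use~\eqref{eq:node} with $F(\ell)=\theta H\ell e^{\theta H\ell}$. Splitting the sum at $\ell=1/\theta$, the total level is at most
\[
1+\theta\Big((h_t-1)e^{\theta HJ}+K_1He^H\sum_{\ell>J}\ell^{-\alpha}+K_1H\,n^{(1+\alpha)H\delta}\sum_{\ell>1/\theta}\ell^{-\alpha}\Big).
\]
For $J$ large, the middle term in the bracket is at most $1/2$. For $(1+\alpha)H\delta<\alpha-1$, the last term tends to $0$. So the level is at most $1+\theta h_t$ for large $n$, and we raise it to $e^{\theta h_t}$.

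Grow a tree from the root with these trials. Fail if one of them fails, if the total length exceeds $N$, or if the final size is not $n$. The cost is $O(N)$. In the product of the probabilities, the factor $e^{\theta h_u}$ from each slot cancels the level of the node that fills it. So a tree $\gamma$ of size $n$ is returned with probability $p(\gamma)e^{\theta n-\theta h_t}$. The level is $e^{\theta h_t}n^{-1-\alpha}$.

The sum of the trials of Steps 3 and 4 is the required trial.
\end{proof}

\section{Applications}

\subsection{Walks and trees}
The schemes of~\cite[Sec.~4]{FP} for Motzkin and Schr\"oder walks, P\'olya trees and unlabeled phylogenetic trees are supercritical. Their cores are counted by the Catalan numbers, by $k^{k-1}$, and by $(2k-3)!!$. So Lemma~\ref{lem:access}(i) applies, and Proposition~\ref{prop:sharp} (with Remark~\ref{rk:first} for walks) makes these generators exactly uniform. For walks and P\'olya trees, other exact linear-time generators were already known; see~\cite{FP,Stu26}.

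\subsection{Planar maps}
Give a rooted planar map the weight $u^{\#\text{blocks}}$, and let its size be its number of edges. The block decomposition reads
\[
\cM=1+u\,\cA(\cZ,\cM),
\]
where a rooted 2-connected map with $k$ edges has $k$ atoms and $2k$ slots. The tree of a map with $n$ edges has $2n+1$ nodes. We use the following facts, recalled in~\cite[Sec.~4.3]{FP} or classical. The number of cores with $k$ edges is
\[
a_k=\frac{2(3k-3)!}{k!\,(2k-1)!}\asymp(27/4)^kk^{-5/2}.
\]
At $y=4/27$ one has $A(y)=1/3$ and $yA'(y)=4/9$. The cores have an exact generator of linear cost~\cite[Sec.~2.3.3]{Sch}.

\begin{prop}\label{prop:maps}
For every fixed $u>0$, block-weighted maps with $n$ edges have an exact generator of cost $O(n)$.
\end{prop}
\begin{proof}
For $0<y\le4/27$, let $\tau=1+uA(y)$, and define $\xi$ by $\PP(\xi=0)=1/\tau$ and $\PP(\xi=2k)=ua_ky^k/\tau$. The shape of the tree of a random map is a Galton--Watson tree with offspring $\xi$, conditioned to have $2n+1$ nodes~\cite{AB,FlS}. Given the shape, the blocks are independent and uniform. Let $Q_n$ be the probability that $2n+1$ independent copies of $\xi$ sum to $2n$. With $\rho=y/\tau^2$, the cycle lemma gives
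\[
\rho^n[z^n]M=\tau\,Q_n/(2n+1).
\]
At $y=4/27$ we have $\EE\xi=8u/(9+3u)$, which equals $1$ at $u=9/5$.

If $u<9/5$, take $y=4/27$. Then $\EE\xi<1$, so $M(\rho)=\tau$ and (H2) holds. Hypothesis (H3) holds with $\alpha=3/2$ and $M_{k,2k}=Kk^{-5/2}$, because a weakly decreasing sequence meets the line $j=2i$ at most once. For small $\eta$, with probability tending to $1$, a sum of $2n$ copies of $\xi$ is at most $(2-\eta)n$ and has all its terms below $\eta n$. Letting one more copy, in any of $2n+1$ positions, make up the difference gives $Q_n=\Omega(n^{-3/2})$. So Theorem~\ref{theo:rec} applies and its level is of the right order.

If $u\ge9/5$, choose $y$ such that $\EE\xi=1$. By the cycle lemma it suffices to give a trial of cost $O(n)$ and level $O(Q_n)$ for the tuples counted by $Q_n$. Note that $\xi$ can be drawn at cost $O(1)$ by sequential search. We use the local limit theorems of~\cite[\S49--50]{GK}. For $u>9/5$ the variance is finite, so $Q_n\asymp n^{-1/2}$, and Lemma~\ref{lem:smooth} concludes.

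For $u=9/5$, $\xi$ is attracted to a stable law of index $3/2$, and $Q_n\asymp n^{-2/3}$. Use the construction leading to~\eqref{eq:complete}, with $k=2n+1$, total size $2n$, and $\theta=0$. As a step, take $\xi$ conditioned on $\xi\le L$. Its level $\Lambda=\PP(\xi\le L)\le\exp(-\eta L^{-3/2})$ is computed in time $O(L)$. Summing over the powers of two $L$, the total level is of order at most
\[
\sum_LnL^{-5/2}\exp(-2\eta nL^{-3/2})=O(n^{-2/3}).\qedhere
\]
\end{proof}

\subsection{Planar graphs}
Graphs are now simple and labeled, and a single edge counts as 2-connected. A \emph{network} is a connected graph with two unlabeled poles, which becomes 2-connected and planar when the poles are joined by an edge (if they are not already). Its size is the number of other vertices. The class $\cD$ of networks satisfies the following system~\cite{Walsh,BGW,Fusy}, in which $1$ stands for a single edge:
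\begin{equation}\label{eq:networks}
\begin{aligned}
\cD&=1+\cS+\cP+\cH, & \cN&=1+\cP+\cH, & \cU&=\cS+\cH,\\
\cS&=\cZ\times\cN\times\cD,\quad & \cP&=\Set_{\ge1}(\cU)+\Set_{\ge2}(\cU),\quad & \cH&=\cT(\cZ,\cD).
\end{aligned}
\end{equation}
The first term of $\cP$ includes an edge between the poles. A $\Set$ core with $j$ slots has weight $1/j!$. The cores in $\cT$ are the rooted 3-connected planar maps, each of weight $1/2$ by Whitney's theorem. Their atoms are the vertices off the root edge, and their slots are the non-root edges.

We rely on two published results. The first is due to Bender, Gao and Wormald~\cite{BGW} and to Gim\'enez and Noy~\cite[Lem.~4, Thm.~1 and its proof]{GN}.
\begin{itemize}
\item[(F1)] There is $t\in(0,1)$ such that $[z^n]D\asymp R^{-n}n^{-5/2}$, where
\[
R=\frac{(1+3t)(1-t)^3}{16t^3},\qquad\tau:=D(R)=\frac{3t^2}{(1-t)(1+3t)}.
\]
The number of 2-connected planar graphs on $n$ vertices is of order $n!\,R^{-n}n^{-7/2}$. For some $\rho>0$, the numbers of connected and of all planar graphs are both of order $n!\,\rho^{-n}n^{-7/2}$. The series $C^\bullet$ of vertex-rooted connected planar graphs satisfies $C^\bullet(\rho)=R$.
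\end{itemize}
The second is the bijective sampler of Fusy, Poulalhon and Schaeffer~\cite{FPS}.
\begin{itemize}
\item[(F2)] The rooted 3-connected maps with $a+3$ vertices and $b+3$ faces inject into the set of rooted bicolored irreducible dissections of the hexagon with $a$ black and $b$ white inner vertices. This set has cardinality
\[
\Delta_{a,b}=\frac{3}{(2a+1)(2b+1)}\binom{2b+1}{a}\binom{2a+1}{b}.
\]
In time $O(a+b)$ one can draw a uniform dissection, decide whether it comes from a map, and if so recover the map.
\end{itemize}
In our terms, (F2) is a trial of level $\Delta_{a,b}$ for these maps with unit weights. Its success probability plays no role below.

\begin{lem}\label{lem:networks}
Networks of size $n$ have a trial of cost $O(n)$ and level $O(R^{-n}n^{-5/2})$.
\end{lem}
\begin{proof}
We check (H1)--(H3) for~\eqref{eq:networks}, at the point $R$ and with $\alpha=3/2$.

A node of type $\cS$ or $\cH$ has at least one atom, and at most three slots per atom. Each node of type $\cU$ is the parent of such a node, and each node of type $\cP$ is the parent of a node of type $\cU$. Each non-root node of type $\cD$ or $\cN$ fills a slot of a node of type $\cS$ or $\cH$. This gives (H1). All the series are dominated coefficientwise by $D$, so (H2) follows from (F1). The $\Set$ terms satisfy (H3), since $\cU$ has no object of size $0$ and the weights decay factorially.

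It remains to treat $\cT$. A map with $a+3$ vertices and $b+3$ faces has $i=a+1$ atoms and $j=a+b+3$ slots. By 3-connectivity $b<2a$ and $a<2b$, so $a\asymp b\asymp\ell:=i+j$. By (F2), these cores with weights $wR^i\tau^j$ have a trial of level $\frac12R\tau^3\,\Delta_{a,b}(R\tau)^a\tau^b$.

Put $p=1/(1+3t)$ and $q=(1+3t)/4$, which both lie in $(0,1)$. The formulas in (F1) give
\[
R\tau=\frac{p(1-q)^2}{1-p},\qquad\tau=\frac{q(1-p)^2}{1-q},
\]
so that $(R\tau)^a\tau^b=p^a(1-p)^{2b-a}q^b(1-q)^{2a-b}$. Up to a constant factor, the level is therefore
\[
\frac{\PP(\Bin(2b+1,p)=a)\ \PP(\Bin(2a+1,q)=b)}{(2a+1)(2b+1)}.
\]
We use the standard bound $\PP(\Bin(r,p)=a)\le Kr^{-1/2}\exp(-\eta(a-rp)^2/r)$. Since $a-2pb=(1+2p)(i-\lambda j)+O(1)$ with $\lambda=2p/(1+2p)>0$, we can raise the level to
\[
M_{i,j}=K\ell^{-3}\exp\big(-\eta(i-\lambda j)^2/\ell\big),
\]
for new constants $K$ and $\eta$.

If $(i_j)$ is weakly decreasing, then $\lambda j-i_j$ increases by at least $\lambda$ with each $j$. Hence the indices with $i_j+j\in[L,2L)$ contribute $O(L^{-3}\sqrt L)$ to~\eqref{eq:H3}. Summing over dyadic ranges gives (H3), and Theorem~\ref{theo:rec} concludes.
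\end{proof}

\begin{theo}\label{theo:planar}
A uniformly random labeled planar graph with exactly $n$ vertices can be generated in expected time $O(n)$. The same holds for connected and for 2-connected planar graphs.
\end{theo}
\begin{proof}
\emph{2-connected graphs.} Let $\cB'$ be the class of 2-connected planar graphs with one unlabeled root vertex, the size being the number of other vertices. Run the trial of Lemma~\ref{lem:networks} at size $j-1$, and fail unless the poles are adjacent. Make the first pole the root, and label the $j$ other vertices uniformly at random. Each pair formed by an object of $\cB'_j$ and a neighbor of its root receives the weight $1/j!$. Keep the output with probability $1/d$, where $d$ is the degree of the root, and forget the neighbor. This is a trial for $\cB'_j$ of cost $O(j)$ and level $O(R^{-j}j^{-5/2})$. By (F1) the level is of the order of the total weight. Taking $j=n-1$ and labeling the root by $n$ settles this case.

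\emph{Connected graphs.} The block decomposition reads
\[
\cC^\bullet=\cZ\times\Set(\cE),\qquad\cE=\cB'\circ\cC^\bullet.
\]
We view $\cZ\times\Set$ as a class of cores with one atom, and $\cB'_j$ as a set of cores with $j$ slots and no atom. Hypothesis (H1) is clear. Hypothesis (H2) at $\rho$ follows from (F1), since $zE(z)$ is dominated by $C^\bullet(z)$. Neither class has an object of size $0$, and $C^\bullet(\rho)=R$. So (H3) holds with $\alpha=3/2$, taking $M_{1,j}=K(j+1)^{-5/2}$ in the first equation and $M_{0,j}=Kj^{-5/2}$ in the second.

Theorem~\ref{theo:rec} gives a trial of level $O(\rho^{-n}n^{-5/2})$ for $\cC^\bullet_n$. Forgetting the root multiplies the weight of each connected graph by $n$. So connected graphs have a trial of level $O(\rho^{-n}n^{-7/2})$, which is of the right order by (F1).

\emph{All graphs.} A planar graph is a set of connected ones. View a connected graph on $i$ vertices as a core with $i$ atoms and no slot, with $M_{i,0}=Ki^{-7/2}$. Theorem~\ref{theo:rec} applies with $\alpha=5/2$ and gives a trial of level $O(\rho^{-n}n^{-7/2})$, again of the right order by (F1).

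At each of these finitely many stages, one traversal of the decomposition tree assembles the graph in linear time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Addario-Berry. A probabilistic approach to block sizes in random maps. \emph{ALEA}, 16, 2019.

\bibitem{AD} R. Arratia and S. DeSalvo. Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example. \emph{Combin. Probab. Comput.}, 25, 2016.

\bibitem{AK} S. Asmussen and D. P. Kroese. Improved algorithms for rare event simulation with heavy tails. \emph{Adv. Appl. Probab.}, 38, 2006.

\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer, and M. Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. \emph{Random Structures Algorithms}, 19, 2001.

\bibitem{BS} F. Bassino and A. Sportiello. Linear-time exact sampling of sum-constrained random variables. In \emph{Proceedings of GASCom}, 2018.

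\bibitem{BGW} E. A. Bender, Z. Gao, and N. C. Wormald. The number of labeled 2-connected planar graphs. \emph{Electron. J. Combin.}, 9, 2002.

\bibitem{BD} O. Bodini and F. Durand. Entropic sampling of exact-size context-free trees in linear time. arXiv:2612.02661, 2026.

\bibitem{BGK} M. Bodirsky, C. Gr\"opl, and M. Kang. Generating labeled planar graphs uniformly at random. \emph{Theoret. Comput. Sci.}, 379, 2007.

\bibitem{Dev12} L. Devroye. Simulating size-constrained Galton--Watson trees. \emph{SIAM J. Comput.}, 41, 2012.

\bibitem{DFLS} P. Duchon, P. Flajolet, G. Louchard, and G. Schaeffer. Boltzmann samplers for the random generation of combinatorial structures. \emph{Combin. Probab. Comput.}, 13, 2004.

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{FlS} W. Fleurat and Z. Salvy. A phase transition in block-weighted random maps. \emph{Electron. J. Probab.}, 29, 2024.

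\bibitem{FN} D. Kh. Fuk and S. V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.}, 16, 1971.

\bibitem{Fusy} \'E. Fusy. Uniform random sampling of planar graphs in linear time. \emph{Random Structures Algorithms}, 35, 2009.

\bibitem{FP} \'E. Fusy and C. Pivoteau. Leap generators for composition schemes. arXiv:2605.06471, 2026.

\bibitem{FPS} \'E. Fusy, D. Poulalhon, and G. Schaeffer. Dissections, orientations, and trees, with applications to optimal mesh encoding and to random sampling. \emph{ACM Trans. Algorithms}, 4, 2008.

\bibitem{GN} O. Gim\'enez and M. Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.}, 22, 2009. Numbering as in arXiv:math/0501269.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{Jan} S. Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.}, 9, 2012.

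\bibitem{PRS} K. Panagiotou, L. Ramzews, and B. Stufler. Exact-size sampling of enriched trees in linear time. \emph{SIAM J. Comput.}, 52, 2023.

\bibitem{Sch} G. Schaeffer. \emph{Conjugaison d'arbres et cartes combinatoires al\'eatoires}. PhD thesis, Universit\'e Bordeaux~I, 1998.

\bibitem{Spo} A. Sportiello. Boltzmann sampling of irreducible context-free structures in linear time. arXiv:2105.12881, 2021.

\bibitem{Stu22} B. Stufler. Gibbs partitions: a comprehensive phase diagram. arXiv:2204.06982, 2022.

\bibitem{Stu26} B. Stufler. Linear time sampling of P\'olya trees. arXiv:2606.23439, 2026.

\bibitem{Walsh} T. R. S. Walsh. Counting labelled three-connected and homeomorphically irreducible two-connected graphs. \emph{J. Combin. Theory Ser. B}, 32, 1982.

\end{thebibliography}

\end{document}
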